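\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=27mm,top=30mm,bottom=35mm]{geometry}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Test Interfaces and the Time Constant of\\ Planar Exponential First-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time constant $\mu$ of first-passage percolation on the square lattice with exponential passage times of mean one.
The best rigorous bounds known to us, obtained by computer in 2002, place it between $0.300$ and $0.504$, and simulations give $0.404$.
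We measure the height of the growing cluster against an independent random walk interface.
The rate at which this height increases is a sum of local terms, and these terms can be compared with exact sum rules that hold for every cluster.
An interface with two-sided geometric steps is treated first, and it improves both bounds in closed form.
A two-parameter family of interfaces then yields $0.383<\mu<0.449$.
This divides the width of the known interval by three and determines $\mu$ to one decimal place.
The proof can be checked by hand. The exact value of $\mu$ remains open.
\end{abstract}

{\small AMS Subject Classifications: 60K35, 82B43, 60G50.

Key words: first-passage percolation, time constant, Richardson model, Eden model, random interface.}

\section{Introduction}

The purpose of this paper is to locate the \emph{time constant} of the most classical model of random growth.
Give the edges of $\Z^2$ independent exponential passage times of mean one, and let $T(z,z')$ be the least total time of a path from $z$ to $z'$.
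By subadditivity,
\begin{equation}
\label{eqmu}
 \mu=\lim_{n\to\infty}\frac{T\bigl(0,(0,n)\bigr)}{n}=\inf_{n\geqslant1}\frac{\EE\,T\bigl(0,(0,n)\bigr)}{n}
\end{equation}
exists almost surely. Its inverse is the axial speed of the growth process of Eden~\cite{eden} and Richardson~\cite{richardson}, in its bond version.

The problem of finding time constants goes back to Hammersley and Welsh~\cite{hw}; see~\cite{adh} for a survey.
Much is now known qualitatively, and a recent preprint~\cite{openai} shows that the limit shape of this model is strictly convex and differentiable.
Much less has been proved about its size.
Early estimates are collected in~\cite{sw}, and Janson~\cite{janson} proved $\mu>0.298$.
Alm and Parviainen~\cite{ap}, with the help of a computer, obtained bounds which round outwards to
\begin{equation}
\label{eqold}
 0.300<\mu<0.504 .
\end{equation}
We know of no later improvement of either side.
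Simulations give $\mu\approx0.404$~\cite{ad}.
Here we prove that
\begin{equation}
\label{eqnew}
 0.383<\mu<0.449 ,
\end{equation}
see Theorems~\ref{theolower} and~\ref{theoupper}.
Thus $\mu$ rounds to $0.4$, and the lower bound is about five percent below the simulated value.
We do not obtain a formula for $\mu$, so the problem of computing it exactly is not solved here.

The argument can be described informally as follows.
Let $G$ be a two-sided random walk, independent of the passage times, which we call the \emph{test interface}.
Lower its graph onto a finite set $A\subset\Z^2$ until the two touch, and let $\Phi(A)$ be the mean level at which this happens.
On large scales $\Phi(A)$ is the height of $A$.
However, the rate at which the height grows depends strongly on $A$, whereas for a suitable law of $G$ the rate at which $\Phi$ grows is almost the same for all connected sets.
It is therefore enough to bound this rate over all such sets, and nothing has to be known about the law of the cluster.

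Averaging against an explicit random configuration, so as to obtain a function whose drift is controlled on every finite set, is the strategy of Holley and Liggett~\cite{hl} for the survival of the contact process.
Our choice of configuration comes from solvable growth models, where the speed is read from a stationary random walk interface~\cite{rost,balazs}.
In particular, walks with two-sided geometric steps are stationary for the crystal growth model of Gates and Westcott~\cite{gw}.
No stationary interface is known explicitly for first-passage percolation, and ours is not required to be stationary.
The variational formulas of~\cite{grs,krishnan} also bound time constants through test objects, but those objects are functions of the passage times.

The paper is organized in the following way.
In Section~\ref{secgrowth} we introduce the test interface and compute the growth rate of $\Phi$.
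Section~\ref{secsum} contains the sum rules, together with the simplest case of the method, which already improves both sides of~\eqref{eqold}.
In Section~\ref{secbounds} we prove~\eqref{eqnew}.
Two finite lists of numerical inequalities are left to the Appendices.

\section{The growth process and the test interface}
\label{secgrowth}

We first reduce the problem to estimating a drift.
We then write this drift as a sum over the columns of the cluster, each column entering through only two random variables.

\subsection{Evolution of the cluster}

Let $A_t=\{z\in\Z^2:T(0,z)\leqslant t\}$. The symbols $\PP$ and $\EE$ refer to the passage times.
For a finite non-empty set $A\subset\Z^2$ put
\[
 h(A)=\max\{y:(x,y)\in A\},\qquad R(A)=\max\{|x|+|y|:(x,y)\in A\}.
\]
If $R(A_t)\geqslant n$, some self-avoiding path of $n$ edges starting at the origin has passage time at most $t$. Hence
\begin{equation}
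\label{eqradius}
 \PP\bigl(R(A_t)\geqslant n\bigr)\leqslant (4t)^n/n!\,.
\end{equation}
In particular $A_t$ is finite, and the variables $R(A_t)/t$, $t\geqslant1$, are bounded in $L^2$.

By lack of memory, $(A_t)$ is a non-explosive Markov chain on the finite connected subsets of $\Z^2$.
It starts from $\{0\}$ and has generator
\[
 Lf(A)=\sum_{z\in A}\ \sum_{z':\,|z'-z|=1}\bigl[f(A\cup\{z'\})-f(A)\bigr].
\]

The only outside result we need is the shape theorem~\cite{richardson,cd}.
It states that there is a compact convex set $B\subset\R^2$, with the symmetries of the lattice, such that $A_t/t\to B$ almost surely in the Hausdorff metric, and that $B$ meets the vertical axis in $\{0\}\times[-1/\mu,1/\mu]$.
By convexity and symmetry, the largest ordinate of a point of $B$ is $1/\mu$.
So $h(A_t)/t\to1/\mu$ almost surely, and by~\eqref{eqradius}
\begin{equation}
\label{eqspeed}
 \lim_{t\to\infty}\frac{\EE\,h(A_t)}{t}=\frac1\mu .
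\end{equation}

\subsection{The test interface}

Fix parameters $0<r<1$ and $0<p<1/2$.
Let $(G_x)_{x\in\Z}$ be a random walk with $G_0=0$, whose steps are independent copies of a symmetric integer variable $\xi$ with
\begin{equation}
\label{eqstep}
 P(\xi\geqslant m)=p\,r^{m-1},\qquad m=1,2,\dots
\end{equation}
The symbols $P$ and $E$ refer to this walk. For a finite non-empty set $A$ define
\[
 M(A)=\max\{y-G_x:(x,y)\in A\},\qquad \Phi(A)=E\,M(A).
\]

\begin{lemma}
\label{lemmadrift}
If $L\Phi(A)\leqslant v$ for every finite connected $A\ne\emptyset$, then $1/\mu\leqslant v$.
If $L\Phi(A)\geqslant v$ for every finite connected $A$ with at least two sites, then $1/\mu\geqslant v$.
\end{lemma}

\begin{proof}
By Doob's inequality, there is a constant $C$ such that
\[
 |\Phi(A)-h(A)|\leqslant E\max_{|x|\leqslant R(A)}|G_x|\leqslant C\sqrt{R(A)} .
\]
Together with~\eqref{eqradius} and~\eqref{eqspeed}, this gives $\EE\,\Phi(A_t)/t\to1/\mu$.
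On the other hand $\Phi(\{0\})=0$ and all jumps of $\Phi(A_t)$ are non-negative, so the compensation formula yields
\[
 \EE\,\Phi(A_t)=\int_0^t\EE\,L\Phi(A_s)\,\dd s .
\]
Both statements follow. For the second one we also use that the chain spends a mean time $1/4$ in its initial state.
\end{proof}

\subsection{A local expression for the drift}

Let $A$ be a finite connected set. The columns that it meets form an interval $X\subset\Z$.
For $x\in X$ put
\[
 F_x=\max\{y:(x,y)\in A\},\qquad H_x=F_x-G_x ,
\]
so that $M(A)=\max_{x\in X}H_x$.
We define the \emph{left and right margins} of column $x$ by
\[
 a_x=F_x-\max_{i\in X,\ i<x}\,(F_i-G_i+G_{x-1}),\qquad
 b_x=F_x-\max_{i\in X,\ i>x}\,(F_i-G_i+G_{x+1}).
\]
An empty maximum equals $-\infty$, so the margins take values in $\bar\Z=\Z\cup\{\infty\}$.
Write also $\xi_x=G_x-G_{x-1}$ and $\eta_x=G_x-G_{x+1}$. Then
\begin{equation}
\label{eqmargins}
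 \max_{i<x}H_i=H_x+\xi_x-a_x,\qquad \max_{i>x}H_i=H_x+\eta_x-b_x .
\end{equation}
Notice that the margins do not involve the two steps of $G$ adjacent to $x$.
Therefore $\xi_x$ and $\eta_x$ are independent copies of $\xi$, independent of $(a_x,b_x)$.

For $a\in\bar\Z$ and $k=0,1,\dots$, with the convention $r^\infty=0$, let
\[
 \Psi(a)=P(\xi\leqslant a),\qquad
 \Lambda(a)=\sum_{d\geqslant0}r^d\,\Psi(a+d),\qquad
 u_k(a)=p\,[r^k-r^a]^+ .
\]
From~\eqref{eqstep} we get
\begin{equation}
\label{eqpsi}
 \Psi(a)=\begin{cases}1-p\,r^a,& a\geqslant0,\\[1mm] p\,r^{-a-1},& a\leqslant-1,\end{cases}
 \qquad
 \Lambda(a)=\begin{cases}\dfrac1{1-r}-\dfrac{p\,r^a}{1-r^2},& a\geqslant0,\\[3mm] \Psi(a)+r\Lambda(a+1),& a\leqslant-1.\end{cases}
\end{equation}
Finally, let $K_x=\{k\geqslant0:(x,F_x-k)\in A\}$ be the set of occupied depths in column $x$.

\begin{proposition}
\label{proplocal}
For every finite connected set $A\ne\emptyset$,
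\begin{equation}
\label{eqlocal}
 L\Phi(A)=\sum_{x\in X}E\Bigl[\Psi(a_x)\Psi(b_x)+\sum_{k\in K_x}\bigl(u_k(a_x)\Lambda(b_x)+u_k(b_x)\Lambda(a_x)\bigr)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Adding a site $(x',y')$ to $A$ increases $M$ by $[y'-G_{x'}-M(A)]^+$. This is also true when the site already belongs to $A$.
Fix a column $x$, condition on its margins, and drop the subscript $x$ from $a_x,b_x,\xi_x,\eta_x$.
By~\eqref{eqmargins},
\[
 M(A)=H_x+\max\{0,\ \xi-a,\ \eta-b\}.
\]

Among the vertical edges leaving the sites of this column, only the one that points upwards from $(x,F_x)$ can increase $M$.
It increases $M$ by $\I\{\xi\leqslant a,\ \eta\leqslant b\}$, which has mean $\Psi(a)\Psi(b)$.

Now let $k\in K_x$ and consider the edge from $(x,F_x-k)$ to $(x-1,F_x-k)$. It increases $M$ by
\[
 \bigl[H_x+\xi-k-M(A)\bigr]^+=\bigl[\min\{a,\ \xi-[\eta-b]^+\}-k\bigr]^+ .
\]
By~\eqref{eqstep}, the mean of this quantity is
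\[
 \sum_{k<m\leqslant a}P\bigl(\xi\geqslant m+[\eta-b]^+\bigr)
 =\sum_{k<m\leqslant a}p\,r^{m-1}\,E\,r^{[\eta-b]^+}
 =\frac{u_k(a)}{1-r}\,E\,r^{[\eta-b]^+}.
\]
Since $r^n=(1-r)\sum_{d\geqslant n}r^d$, we have $E\,r^{[\eta-b]^+}=(1-r)\Lambda(b)$, and the mean is $u_k(a)\Lambda(b)$.
In the same way, the edge that points to the right contributes $u_k(b)\Lambda(a)$.
\end{proof}

\section{Sum rules}
\label{secsum}

The law of the margins depends on the whole cluster, and we make no attempt to compute it.
Instead we find functions of $(a_x,b_x)$ whose total mean is the same for all clusters.

\subsection{The identities}

For $s=1,2,\dots$ and $a,b\in\bar\Z$, define
\[
 I_s(a,b)=\sum_{j=1}^s\Psi(a-j)\,\Psi(b+s-j),\qquad J_s(a,b)=I_s(a,b)+I_s(b,a).
\]

\begin{theorem}
\label{theosum}
For every finite connected set $A\ne\emptyset$ and every $s\geqslant1$,
\begin{equation}
\label{eqsum}
 \sum_{x\in X}E\,J_s(a_x,b_x)=2s .
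\end{equation}
\end{theorem}

\begin{proof}
The idea is to lift the columns of $A$ by $s$ units, one at a time, from left to right.
In the end $M$ has increased by exactly $s$, and the mean increase at each stage is given by $I_s$.

For $x\in\Z$ let $N_x=\max_{i\in X}\bigl(H_i+s\,\I\{i\leqslant x\}\bigr)$.
The sum $\sum_{x\in X}(N_x-N_{x-1})$ telescopes to $s$.
For $x\in X$, equation~\eqref{eqmargins} gives
\begin{align*}
 N_x&=H_x+\max\{s,\ \xi_x-a_x+s,\ \eta_x-b_x\},\\
 N_{x-1}&=H_x+\max\{0,\ \xi_x-a_x+s,\ \eta_x-b_x\}.
\end{align*}
Hence $N_x-N_{x-1}$ is the number of integers $m\in\{0,\dots,s-1\}$ such that $m\geqslant\xi_x-a_x+s$ and $m\geqslant\eta_x-b_x$.
Putting $j=s-m$, we obtain
\[
 N_x-N_{x-1}=\sum_{j=1}^s\I\{\xi_x\leqslant a_x-j,\ \eta_x\leqslant b_x+s-j\}.
\]
Given the margins, the right-hand side has mean $I_s(a_x,b_x)$. Thus $\sum_xE\,I_s(a_x,b_x)=s$.
Lifting the columns from right to left gives $\sum_xE\,I_s(b_x,a_x)=s$.
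\end{proof}

One combination of these identities has the same form as the horizontal terms of~\eqref{eqlocal}. Let
\[
 W(a)=\sum_{j\geqslant1}r^j\,\Psi(a-j).
\]
Then $\sum_{s\geqslant1}r^sI_s(a,b)=W(a)\Lambda(b)$, and~\eqref{eqsum} yields
\begin{equation}
\label{eqgen}
 \sum_{x\in X}E\bigl[W(a_x)\Lambda(b_x)+W(b_x)\Lambda(a_x)\bigr]=\frac{2r}{(1-r)^2}.
\end{equation}
We compare $W$ with $U=\sum_{k\geqslant0}u_k$, which corresponds to a column without holes.
For $a\leqslant0$ we have $U(a)=0$ and $W(a)=p\,r^{1-a}/(1-r^2)$. For $a\geqslant0$,
\[
 U(a)=p\,\frac{1-r^a}{1-r}-p\,a\,r^a,\qquad
 W(a)=r\,\frac{1-r^a}{1-r}-p\,a\,r^a+\frac{p\,r^{a+1}}{1-r^2},
\]
where $a\,r^a=0$ if $a=\infty$. The difference $D=W-U$ is therefore
\begin{equation}
\label{eqD}
 D(a)=\frac{r-p}{1-r}\,[1-r^a]^++\frac{p\,r^{|a|+1}}{1-r^2},\qquad a\in\bar\Z .
\end{equation}

We can now state two criteria in which the cluster no longer appears.

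\begin{corollary}
\label{corslow}
Let $c\in\R$ and suppose that, for all $a,b\in\bar\Z$,
\begin{equation}
\label{eqslow}
 \Psi(a)\Psi(b)\leqslant D(a)\Lambda(b)+D(b)\Lambda(a)+c\,J_1(a,b).
\end{equation}
Then $1/\mu\leqslant 2c+2r/(1-r)^2$.
\end{corollary}

\begin{proof}
All the terms of~\eqref{eqlocal} are non-negative, so we get an upper bound by letting $k$ run over all of $\{0,1,\dots\}$.
By~\eqref{eqslow},
\[
 \Psi(a)\Psi(b)+U(a)\Lambda(b)+U(b)\Lambda(a)\leqslant W(a)\Lambda(b)+W(b)\Lambda(a)+c\,J_1(a,b).
\]
It follows from~\eqref{eqsum} and~\eqref{eqgen} that $L\Phi(A)\leqslant 2c+2r/(1-r)^2$ for every $A$, and Lemma~\ref{lemmadrift} applies.
\end{proof}

\begin{corollary}
\label{corfast}
Put $V(a,b)=u_0(a)+u_1(a)\,\I\{b\geqslant1\}$. Let $c_1,c_2\in\R$ and suppose that, for all $a,b\in\bar\Z$,
\begin{equation}
\label{eqfast}
 \Psi(a)\Psi(b)+V(a,b)\Lambda(b)+V(b,a)\Lambda(a)\geqslant c_1J_1(a,b)+c_2J_2(a,b).
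\end{equation}
Then $1/\mu\geqslant 2c_1+4c_2$.
\end{corollary}

\begin{proof}
Let $A$ be a finite connected set with at least two sites, and set $F_i=-\infty$ for $i\notin X$.
For every $x\in X$ we have $0\in K_x$.
The definition of the margins gives $a_x\leqslant F_x-F_{x-1}$ and $b_x\leqslant F_x-F_{x+1}$.
So if $a_x\geqslant1$ and $b_x\geqslant1$, column $x$ is strictly higher than both adjacent columns.
In this case the only neighbor of $(x,F_x)$ that can belong to $A$ is $(x,F_x-1)$, and connectedness forces $1\in K_x$.

Since $u_1(a)=0$ for $a\leqslant1$, the terms of~\eqref{eqfast} that contain $u_1$ vanish unless both margins are at least $1$.
Hence the expression inside the brackets in~\eqref{eqlocal} is at least the left-hand side of~\eqref{eqfast} at $(a_x,b_x)$.
By~\eqref{eqsum} we get $L\Phi(A)\geqslant2c_1+4c_2$, and Lemma~\ref{lemmadrift} applies.
\end{proof}

\subsection{The geometric interface}

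When $p=r/(1+r)$, the probability $P(\xi=m)$ is proportional to $r^{|m|}$ and both criteria can be checked in a few lines.
The resulting bounds will be superseded in the next section, but they show the mechanism without any numerical work.

\begin{proposition}
\label{propgeom}
Let $r=0.4608\ldots$ be the root in $(0,1)$ of $2r^2=(1-r)(1-r^2)$. Then
\[
 0.315<\frac{(1-r)^2}{2r}\leqslant\mu\leqslant r<0.461 .
\]
\end{proposition}

\begin{proof}
Take $p=r/(1+r)$. Using~\eqref{eqpsi} and~\eqref{eqD}, separately for $a\leqslant0$ and $a\geqslant1$, one finds
\begin{equation}
\label{eqgeom}
 D(a)=\frac{r^2}{1-r^2}\,\Psi(a),\qquad
 \Psi(a-1)=r\,\Psi(a)+\frac{1-r^2}{r}\,u_0(a).
\end{equation}
Since $\Psi$ is non-decreasing, the choice of $r$ gives
\[
 \Lambda(b)\geqslant\frac{\Psi(b)}{1-r}=\frac{1-r^2}{2r^2}\,\Psi(b).
\]
The first identity in~\eqref{eqgeom} now shows that $D(a)\Lambda(b)\geqslant\frac12\Psi(a)\Psi(b)$, so~\eqref{eqslow} holds with $c=0$.
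The second one shows that
\[
 \tfrac12\Psi(a)\Psi(b)+u_0(a)\Lambda(b)\geqslant\frac1{2r}\,\Psi(a-1)\Psi(b).
\]
Adding the same inequality with $a$ and $b$ exchanged gives~\eqref{eqfast} with $c_1=1/(2r)$ and $c_2=0$.
\end{proof}

\section{Bounds for the time constant}
\label{secbounds}

We now choose $p$ and $r$ separately.
Each criterion consists of infinitely many inequalities, but the geometric tails of $\xi$ reduce them to a short list.
Two consequences of~\eqref{eqpsi} are used in both proofs.
First, $\Psi(a)$ and $\Lambda(a)$ are affine functions of $r^a$ for $0\leqslant a\leqslant\infty$.
Second,
\begin{equation}
\label{eqnegative}
 \Psi(a)=r\,\Psi(a+1)
 \quad\mbox{and}\quad
 \frac{\Lambda(a)}{\Psi(a)}=1+\frac{\Lambda(a+1)}{\Psi(a+1)}
 \qquad\mbox{for }a\leqslant-2 .
\end{equation}

\begin{theorem}
\label{theolower}
The time constant of first-passage percolation on $\Z^2$ with mean one exponential passage times satisfies
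\[
 \mu\geqslant\frac1{2.6078125}>0.383 .
\]
Consequently $\EE\,T\bigl(0,(0,n)\bigr)>0.383\,n$ for every $n\geqslant1$.
\end{theorem}

\begin{proof}
The geometric interface loses most on flat parts of the cluster, where many columns touch it at once.
We make this less likely by giving the steps a smaller atom at zero. Take
\begin{equation}
\label{eqparslow}
 r=0.36,\qquad p=0.304,\qquad c=0.425 .
\end{equation}
Then $2c+2r/(1-r)^2=2.6078125$, so by Corollary~\ref{corslow} it suffices to prove~\eqref{eqslow}.

Fix $b\in\bar\Z$.
The variable $a$ enters~\eqref{eqslow} linearly through $\Psi(a)$, $\Psi(a-1)$, $\Lambda(a)$ and $D(a)$.
For $1\leqslant a\leqslant\infty$ these are affine functions of $r^a\in[0,r]$, by~\eqref{eqpsi} and~\eqref{eqD}.
So the inequality holds in this whole range if it holds at $a=1$ and at $a=\infty$.

For $a\leqslant-1$ we divide~\eqref{eqslow} by $\Psi(a)$.
The ratios $\Psi(a-1)/\Psi(a)=r$ and $D(a)/\Psi(a)=r^2/(1-r^2)$ do not depend on $a$.
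The ratio $\Lambda(a)/\Psi(a)$ is smallest at $a=-1$ by~\eqref{eqnegative}.
It appears on the right-hand side with coefficient $D(b)$, which is positive because $r>p$.
So the inequality holds for all $a\leqslant-1$ if it holds at $a=-1$.

The same reduction applies to $b$. We are left with $a,b\in\{-1,0,1,\infty\}$, which by symmetry makes ten cases.
They are verified in Appendix~\ref{appslow}.
The last assertion of the theorem follows from~\eqref{eqmu}.
\end{proof}

\begin{theorem}
\label{theoupper}
The time constant of first-passage percolation on $\Z^2$ with mean one exponential passage times satisfies
\[
 \mu\leqslant\frac1{2.23}<0.449 .
\]
\end{theorem}

\begin{proof}
Two ingredients were not used in Proposition~\ref{propgeom}.
The site below a peak helps when both margins are large, and the sum rule with $s=2$ helps when both margins equal $1$.
Take
\begin{equation}
\label{eqparfast}
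 r=0.43,\qquad p=0.308,\qquad c_1=1.015,\qquad c_2=0.05 .
\end{equation}
Then $2c_1+4c_2=2.23$, so by Corollary~\ref{corfast} it suffices to prove~\eqref{eqfast}.

Fix $b\in\bar\Z$.
For $2\leqslant a\leqslant\infty$, the quantity $V(b,a)$ does not depend on $a$.
Moreover $V(a,b)$, $\Lambda(a)$ and $\Psi(a+j)$, $-2\leqslant j\leqslant1$, are affine functions of $r^a\in[0,r^2]$.
Both sides of~\eqref{eqfast} are thus affine in $r^a$, and it is enough to consider $a=2$ and $a=\infty$.

For $a\leqslant-2$ we have $V(a,b)=0$ and $V(b,a)=u_0(b)$. We divide~\eqref{eqfast} by $\Psi(a)$.
By~\eqref{eqnegative}, the ratios $\Psi(a+j)/\Psi(a)=r^{-j}$, $-2\leqslant j\leqslant1$, do not depend on $a$, and $\Lambda(a)/\Psi(a)$ is smallest at $a=-2$.
The latter ratio appears on the left-hand side with coefficient $u_0(b)\geqslant0$, so it is enough to consider $a=-2$.

After the same reduction in $b$, we are left with $a,b\in\{-2,-1,0,1,2,\infty\}$, which by symmetry makes twenty-one cases.
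They are verified in Appendix~\ref{appfast}.
\end{proof}

\appendix

\section{The remaining cases of~(\ref{eqslow})}
\label{appslow}

The parameters are those of~\eqref{eqparslow}. Put
\[
 \sigma_a=\frac{\Psi(a-1)}{\Psi(a)},\qquad \lambda_a=\frac{\Lambda(a)}{\Psi(a)},\qquad \delta_a=\frac{D(a)}{\Psi(a)}.
\]
After division by $\Psi(a)\Psi(b)$, inequality~\eqref{eqslow} says that
\[
 S(a,b)=0.425\,(\sigma_a+\sigma_b)+\delta_a\lambda_b+\delta_b\lambda_a-1
\]
is non-negative.
All the quantities involved are rational numbers given by~\eqref{eqpsi} and~\eqref{eqD}.
To within $10^{-5}$ their values are as follows.
\[
\begin{array}{c|cccc}
 a & -1 & 0 & 1 & \infty\\ \hline
 \Psi(a)   & 0.30400 & 0.69600 & 0.89056 & 1\\
 \sigma_a  & 0.36000 & 0.43678 & 0.78153 & 1\\
 \lambda_a & 2.43673 & 1.74315 & 1.61333 & 1.56250\\
 \delta_a  & 0.14890 & 0.18065 & 0.11371 & 0.08750
\end{array}
\]
They give the following values of $S(a,b)$, with an error smaller than $2\cdot10^{-4}$.
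\[
\begin{array}{c|cccc}
 a\backslash b & -1 & 0 & 1 & \infty\\ \hline
 -1     & 0.0316 & 0.0384 & 0.0024 & 0.0239\\
 0      &        & 0.0011 & 0.0074 & 0.0454\\
 1      &        &        & 0.0312 & 0.0760\\
 \infty &        &        &        & 0.1234
\end{array}
\]
Every entry exceeds the error, so $S(a,b)>0$ in all ten cases.

\section{The remaining cases of~(\ref{eqfast})}
\label{appfast}

The parameters are now those of~\eqref{eqparfast}. Define $\sigma_a$ and $\lambda_a$ as in Appendix~\ref{appslow}, and put
\[
 \gamma_a=\frac{\Psi(a+1)}{\Psi(a)},\qquad
 \alpha_a=\frac{u_0(a)}{\Psi(a)},\qquad
 \beta_a=\frac{u_1(a)}{\Psi(a)},\qquad
 \kappa_a=\frac12-1.015\,\sigma_a-0.05\,\frac{\Psi(a-2)}{\Psi(a)}.
\]
Recall that $I_2(a,b)=\Psi(a-1)\Psi(b+1)+\Psi(a-2)\Psi(b)$.
After division by $\Psi(a)\Psi(b)$, inequality~\eqref{eqfast} says that
\begin{align*}
 S'(a,b)={}&\kappa_a+\kappa_b-0.05\,(\sigma_a\gamma_b+\sigma_b\gamma_a)\\
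 &+\bigl(\alpha_a+\beta_a\I\{b\geqslant1\}\bigr)\lambda_b+\bigl(\alpha_b+\beta_b\I\{a\geqslant1\}\bigr)\lambda_a
\end{align*}
is non-negative.
By~\eqref{eqpsi}, the values to within $10^{-5}$ are as follows.
\[
\begin{array}{c|rrrrrr}
 a & -2 & -1 & 0 & 1 & 2 & \infty\\ \hline
 \Psi(a)   & 0.13244 & 0.30800 & 0.69200 & 0.86756 & 0.94305 & 1\\
 \sigma_a  & 0.43000 & 0.43000 & 0.44509 & 0.79764 & 0.91995 & 1\\
 \gamma_a  & 2.32558 & 2.24675 & 1.25370 & 1.08702 & 1.03442 & 1\\
 \lambda_a & 3.92176 & 2.92176 & 1.98919 & 1.83492 & 1.78624 & 1.75439\\
 \alpha_a  & 0 & 0 & 0 & 0.20236 & 0.26621 & 0.30800\\
 \beta_a   & 0 & 0 & 0 & 0 & 0.08005 & 0.13244\\
 \kappa_a  & 0.05431 & 0.05431 & 0.03867 & -0.32735 & -0.47044 & -0.56500
\end{array}
\]
They give the following values of $S'(a,b)$, with an error smaller than $2\cdot10^{-4}$.
\[
\begin{array}{c|cccccc}
 a\backslash b & -2 & -1 & 0 & 1 & 2 & \infty\\ \hline
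 -2     & 0.0086 & 0.0103 & 0.0143 & 0.4044 & 0.4987 & 0.5594\\
 -1     &        & 0.0120 & 0.0160 & 0.2052 & 0.2361 & 0.2554\\
 0      &        &        & 0.0215 & 0.0397 & 0.0171 & 0.0014\\
 1      &        &        &        & 0.0012 & 0.1078 & 0.1766\\
 2      &        &        &        &        & 0.2010 & 0.2611\\
 \infty &        &        &        &        &        & 0.3154
\end{array}
\]
Every entry exceeds the error, so $S'(a,b)>0$ in all twenty-one cases.

\begin{thebibliography}{99}

\bibitem{ad}
{\sc S.~E. Alm and M.~Deijfen}, {\em First passage percolation on $\Z^2$: a simulation study}, J. Stat. Phys., 161 (2015), pp.~657--678.

\bibitem{ap}
{\sc S.~E. Alm and R.~Parviainen}, {\em Lower and upper bounds for the time constant of first-passage percolation}, Combin. Probab. Comput., 11 (2002), pp.~433--445.

\bibitem{adh}
{\sc A.~Auffinger, M.~Damron, and J.~Hanson}, {\em 50 years of first-passage percolation}, vol.~68 of University Lecture Series, Amer. Math. Soc., Providence, 2017.

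\bibitem{balazs}
{\sc M.~Bal\'azs}, {\em Growth fluctuations in a class of deposition models}, Ann. Inst. H. Poincar\'e Probab. Statist., 39 (2003), pp.~639--685.

\bibitem{cd}
{\sc J.~T. Cox and R.~Durrett}, {\em Some limit theorems for percolation processes with necessary and sufficient conditions}, Ann. Probab., 9 (1981), pp.~583--603.

\bibitem{eden}
{\sc M.~Eden}, {\em A two-dimensional growth process}, in Proc. 4th Berkeley Sympos. Math. Statist. and Prob., Vol.~IV, Univ. California Press, 1961, pp.~223--239.

\bibitem{gw}
{\sc D.~J. Gates and M.~Westcott}, {\em Kinetics of polymer crystallization I. Discrete and continuum models}, Proc. Roy. Soc. London Ser. A, 416 (1988), pp.~443--461.

\bibitem{grs}
{\sc N.~Georgiou, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen}, {\em Variational formulas and cocycle solutions for directed polymer and percolation models}, Comm. Math. Phys., 346 (2016), pp.~741--779.

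\bibitem{hw}
{\sc J.~M. Hammersley and D.~J.~A. Welsh}, {\em First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory}, in Bernoulli--Bayes--Laplace Anniversary Volume, Springer, 1965, pp.~61--110.

\bibitem{hl}
{\sc R.~Holley and T.~M. Liggett}, {\em The survival of contact processes}, Ann. Probab., 6 (1978), pp.~198--206.

\bibitem{janson}
{\sc S.~Janson}, {\em An upper bound for the velocity of first-passage percolation}, J. Appl. Probab., 18 (1981), pp.~256--262.

\bibitem{krishnan}
{\sc A.~Krishnan}, {\em Variational formula for the time constant of first-passage percolation}, Comm. Pure Appl. Math., 69 (2016), pp.~1984--2012.

\bibitem{openai}
{\sc OpenAI}, {\em Strict convexity and differentiability of the planar exponential first-passage limit shape}. Preprint, github.com/openai/math, September 2026.

\bibitem{richardson}
{\sc D.~Richardson}, {\em Random growth in a tessellation}, Proc. Cambridge Philos. Soc., 74 (1973), pp.~515--528.

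\bibitem{rost}
{\sc H.~Rost}, {\em Nonequilibrium behaviour of a many particle process: density profile and local equilibria}, Z. Wahrsch. Verw. Gebiete, 58 (1981), pp.~41--53.

\bibitem{sw}
{\sc R.~T. Smythe and J.~C. Wierman}, {\em First-passage percolation on the square lattice}, vol.~671 of Lecture Notes in Mathematics, Springer, Berlin, 1978.

\end{thebibliography}
\end{document}
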